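\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hm}[1]{{}_{#1}\mathcal{H}}
\newcommand{\Rm}[1]{{}_{#1}\mathcal{R}}
\newcommand{\sh}{\otimes^{\sigma h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Morita theorem for normal Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dual operator algebra; Normal Hilbert module; Dual operator module; Morita equivalence}

\begin{abstract}
We determine when an equivalence between the categories of normal Hilbert modules over two dual operator algebras comes from a weak$^*$ Morita equivalence. A contractive equivalence functor $F$ does so exactly when $T^*T\mapsto F(T)^*F(T)$ is weak$^*$-continuous on bounded sets. From this we deduce Kashyap's Morita theorem for dual operator modules with its weak$^*$-continuity hypothesis removed. Our condition is automatic for separably acting CSL algebras and for algebras with enough finite-dimensional normal representations, but not in general. We construct a continuum of algebras, no two of them weak$^*$ Morita equivalent, whose categories of normal Hilbert modules are equivalent through completely isometric weak$^*$-continuous functors. This answers a question of Blecher and Kashyap in the negative.
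\end{abstract}

\maketitle

\section{Introduction and Notation}

Morita theory asks how much of an algebra can be recovered from its modules. For rings the answer is the theorem known as Morita II: every equivalence of module categories is given by tensoring with an invertible bimodule. Rieffel \cite{R} proved such a theorem for $W^*$-algebras, using normal representations on Hilbert spaces. For $C^*$-algebras and for norm closed non-selfadjoint algebras, Blecher \cite{B1,B2} proved one using the larger category of operator modules.

For dual operator algebras, the invertible bimodules are the weak$^*$ Morita equivalence bimodules of Blecher and Kashyap \cite{BK}. The corresponding Morita II theorem is due to Kashyap \cite[Theorem 4.2]{K}. She showed that an equivalence of the categories of dual operator modules comes from such a bimodule, provided that the functors are completely contractive and weak$^*$-continuous on morphism spaces. Blecher and Kraus \cite{BKr} completed the opposite direction by proving that the tensor functors have this continuity.

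Weak$^*$ Morita equivalent algebras also have equivalent categories of normal Hilbert modules. Blecher and Kashyap suggested, after Theorem 3.10 of \cite{BK}, that the converse might hold, as it does for $W^*$-algebras. The question is posed again in the introduction of \cite{K}, and to our knowledge it has remained open. The difficulty is that the algebra is not itself a Hilbert module, so the bimodule cannot be obtained by applying the functor to the algebra.

In this paper we show that the converse is false, and we find the exact condition that repairs it. A contractive equivalence $F$ of categories of normal Hilbert modules induces a map $T^*T\mapsto F(T)^*F(T)$. We prove that $F$ is given by a weak$^*$ Morita equivalence bimodule if and only if this map is weak$^*$-continuous on bounded sets. It suffices to test this on one faithful module. The condition always holds if $F$ is the restriction of a completely contractive equivalence of dual operator modules, and so Kashyap's theorem holds with no continuity hypothesis. It also always holds for separably acting CSL algebras, and for algebras whose finite-dimensional normal representations separate points. For these classes the question of Blecher and Kashyap has a positive answer.

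In Section 2 we study the action of an equivalence on submodules and on the operators $T^*T$. In Section 3 we build a Morita context from this action. Section 4 contains the main theorem and the proofs of its positive assertions, and Section 5 contains the counterexamples.

The closest earlier result on Hilbert modules is due to Eleftherakis \cite{E1}. He characterized $\Delta$-equivalence, which is the same as weak$^*$ stable isomorphism \cite{EP}, by equivalences that extend to $*$-functors on the intertwiners of the diagonals. This relation is strictly stronger than weak$^*$ Morita equivalence. Similar nest algebras have equivalent categories of normal Hilbert modules without always being $\Delta$-equivalent \cite{E2}. They are weak$^*$ Morita equivalent, however \cite{BK,E4}, so they do not decide the question above.

Several ideas below have earlier sources. Bimodules defined by a map of subspace lattices go back to Erdos \cite{Er}, and were used in Morita theory by Eleftherakis \cite{E3,E4}. Lemma \ref{coupling} is in the spirit of the marginal theorems of Strassen \cite{St} and Arveson \cite{A}. The cones of Section 2 are related to the superharmonic operators of Muhly and Solel \cite{MS2}. Lemma \ref{restrict} is a rearrangement of an argument in \cite{B1,K}. The use of semicontinuity in Lemma \ref{lsc} has a precedent in \cite{B1}, and Lemma \ref{recover} is a module variant of the double commutant theorem of Blecher and Solel \cite{BS}. The weights in Section 5 are infinite-variable versions of Bessmertny\u{\i}'s functions (see \cite{KV}), and the maximal modules there are modelled on those of \cite{MS1,DM}.

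Our reference for operator spaces is \cite{BL}. Throughout, $M$ and $N$ are unital dual operator algebras. A \emph{normal Hilbert $M$-module} is a Hilbert space with a unital, completely contractive, $w^*$-continuous representation of $M$. These form a category $\Hm M$, whose morphism spaces $B_M(H,H')$ consist of the bounded module maps. Submodules are always closed. Submodules, quotients and Hilbert direct sums of objects of $\Hm M$ are again objects. We write $H^\infty=H\otimes\ell^2$. A set of modules is \emph{separating} if no nonzero element of $M$ annihilates all its members.

We write $\Rm M$ for the category of left dual operator $M$-modules. Its morphism spaces $CB^\sigma_M(V,V')$ consist of the $w^*$-continuous completely bounded module maps. It contains $\Hm M$ as the full subcategory of objects which are column Hilbert spaces. Every object of $\Rm M$ can be realized as a $w^*$-closed submodule of $B(D,H)$, for some Hilbert space $D$ and some $H\in\Hm M$ \cite[Theorem 3.8.3]{BL}. All functors are linear on morphism spaces. A functor is called (completely) contractive if it is so on each morphism space.

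The module normal Haagerup tensor product $\sh_M$ linearizes completely contractive, separately $w^*$-continuous, balanced bilinear maps. The elementary tensors span a $w^*$-dense subspace of it (see \cite{EP} and \cite[Section 2]{BK}). Let $X$ be a dual operator $M$-$N$-bimodule and $Y$ a dual operator $N$-$M$-bimodule. Then $(M,N,X,Y)$ is a \emph{weak$^*$ Morita context} if $X\sh_NY\cong M$ and $Y\sh_MX\cong N$ as dual operator bimodules. In this case $M$ and $N$ are \emph{weak$^*$ Morita equivalent}. We use two results from \cite{BK}.

\begin{enumerate}
\item[(BK1)] (Theorem 3.3.) $(M,N,X,Y)$ is a weak$^*$ Morita context if and only if there are pairings $X\times Y\to M$ and $Y\times X\to N$, written as products, with the following properties. They are completely contractive, separately $w^*$-continuous, balanced bimodule maps. They satisfy $(xy)x'=x(yx')$ and $(yx)y'=y(xy')$. Finally, $1_N$ is the $w^*$-limit of a net of products $y^sx^s$, where $y^s$ is a finite contractive row over $Y$ and $x^s$ is a contractive column over $X$, and the same holds for $1_M$ with $X$ and $Y$ interchanged.
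\item[(BK2)] (Theorems 3.5 and 3.10.) For a weak$^*$ Morita context, $Y\sh_M-$ and $X\sh_N-$ are completely contractive functors between $\Rm M$ and $\Rm N$ which are mutually inverse up to natural complete isometries. They carry normal Hilbert modules to normal Hilbert modules.
\end{enumerate}

\section{Submodules and forms of normal Hilbert modules}

\begin{definition}
A contractive functor $F:\Hm M\to\Hm N$ is a \emph{Hilbert equivalence functor} if there is a contractive functor $G:\Hm N\to\Hm M$ such that $GF\cong Id$ and $FG\cong Id$ through natural unitaries.
\end{definition}

We fix such $F$ and $G$ in this section and the next. Then $F$ maps $B_M(H,H')$ isometrically onto $B_N(F(H),F(H'))$, and every object of $\Hm N$ is unitarily equivalent to some $F(H)$.

\begin{lemma}\label{sums}
For every family of modules, $F(\bigoplus_iH_i)$ is canonically unitarily equivalent to $\bigoplus_iF(H_i)$. Under this identification $F$ acts entrywise on operator matrices. In particular, $F$ is completely isometric on morphism spaces.
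\end{lemma}

\begin{proof}
Let $j_i$ and $p_i$ be the coordinate inclusions and projections. The maps $F(j_i)$ and $F(p_i)$ are contractions with $F(p_i)F(j_k)=\delta_{ik}1$. Hence the $F(j_i)$ are isometries with orthogonal ranges, and $F(j_i)^*=F(p_i)$. The projection $1-\sum_iF(j_i)F(p_i)$ is a module map, so it equals $F(Q)$ for some $Q$. Then $Qj_i=0$ for all $i$, so $Q=0$. The assertion about matrices follows from $F(p_iTj_k)=F(p_i)F(T)F(j_k)$.
\end{proof}

We make this identification from now on. Thus $F(H^\infty)=F(H)^\infty$, and $F(1\otimes a)=1\otimes a$ for $a\in B(\ell^2)$. For a submodule $L\subset H$, let $j_L:L\to H$ and $q_L:H\to H/L$ be the canonical maps, and let $\theta(L)\subset F(H)$ be the range of $F(j_L)$.

\begin{lemma}\label{lattice}
Let $L\subset H$ be a submodule and let $T\in B_M(H,H')$.
\begin{enumerate}
\item $F(j_L)$ is an isometry, and $F(q_L)$ is a coisometry with kernel $\theta(L)$.
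\item $\theta(\ker T)=\ker F(T)$ and $\theta(\overline{TL})=\overline{F(T)\theta(L)}$.
\item $\theta$ is a bijection from the submodules of $H$ onto those of $F(H)$. It preserves finite intersections and finite direct sums. It takes the graph of $T$ to the graph of $F(T)$, and $H\otimes D$ to $F(H)\otimes D$ for every closed subspace $D\subset\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $\ker T$. For each module $A$, the map $S\mapsto jS$ is an isometry of $B_M(A,\ker T)$ onto $\{R\in B_M(A,H):TR=0\}$. This property determines $j$ up to composition with a unitary module map, and it passes to $F(j)$ and $F(T)$. So $F(j)$ is an isometry onto $\ker F(T)$.

Dually, let $q:H'\to H'/\overline{TH}$ be the quotient map. Then $S\mapsto Sq$ is an isometry of $B_M(H'/\overline{TH},A)$ onto $\{R\in B_M(H',A):RT=0\}$. It follows in the same way that $F(q)$ is a coisometry whose kernel is the closure of the range of $F(T)$.

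Since $L$ is both the kernel of $q_L$ and the range of $j_L$, we obtain (1). Applying the two statements to $T$ and to $Tj_L$, respectively, gives (2).

We have $L_1\subset L_2$ if and only if $q_{L_2}j_{L_1}=0$, which holds if and only if $\theta(L_1)\subset\theta(L_2)$. So $\theta$ is injective. Every submodule of $F(H)$ is the range of some $F(S)$, so $\theta$ is surjective by (2). The rest of (3) also follows from (2). Indeed, $L_1\cap L_2$ is the kernel of the column $(q_{L_1},q_{L_2})$. The other three submodules are the ranges of $j_{L_1}\oplus j_{L_2}$, of the column $(1,T)$, and of $1\otimes P_D$.
\end{proof}

For $H\in\Hm M$ we put
\[
\cP(H)=\{T^*T: T\in B_M(H,H'),\ H'\in\Hm M\},\qquad \cP_1(H)=\{b\in\cP(H):b\le1\}.
\]
We call the elements of $\cP(H)$ the \emph{forms} of $H$. They need not be module maps.

\begin{lemma}\label{cone}
A positive operator $b\in B(H)$ belongs to $\cP(H)$ if and only if
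\[
m^*(b\otimes I_n)m\le b\otimes I_n\qquad(m\in\Ball(M_n(M)),\ n\in\mathbb N),
\]
where $m$ acts on $H^n$. Hence $\cP(H)$ is a $w^*$-closed convex cone, and $\cP_1(H)$ is $w^*$-compact.
\end{lemma}

\begin{proof}
Necessity is clear. If the inequalities hold, then $m\cdot b^{1/2}\xi=b^{1/2}m\xi$ defines a unital completely contractive representation of $M$ on $H'=\overline{b^{1/2}H}$. Its coefficients at vectors of the dense subspace $b^{1/2}H$ have the form $m\mapsto\ip{m\xi}{b\zeta}$. These are $w^*$-continuous, so the representation is normal. Now take $T=b^{1/2}:H\to H'$.
\end{proof}

\begin{lemma}\label{psi}
The formula $\psi(T^*T)=F(T)^*F(T)$ defines a bijection $\psi=\psi_H$ of $\cP(H)$ onto $\cP(F(H))$, with the following properties.
\begin{enumerate}
\item $\psi$ is unital, additive and positively homogeneous, and $b\le c$ if and only if $\psi(b)\le\psi(c)$.
\item $\psi(R^*bR)=F(R)^*\psi(b)F(R)$ for every module map $R$ into $H$.
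\item For every submodule $L\subset H\oplus H'$ there is $b\in\cP_1(H)$ such that, for all $\xi\in H$ and $\eta\in F(H)$,
\[
\ip{b\xi}{\xi}=\dist((\xi,0),L)^2,\qquad \ip{\psi(b)\eta}{\eta}=\dist((\eta,0),\theta(L))^2.
\]
\item If $b\in\cP(H)$, then $b(1+b)^{-1}\in\cP_1(H)$, and $\psi$ maps it to $\psi(b)(1+\psi(b))^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $T$ be module maps with domain $H$. By Lemma \ref{lattice}, replacing the codomain of $T$ by $\overline{TH}$ changes neither $T^*T$ nor $F(T)^*F(T)$, and afterwards both $T$ and $F(T)$ have dense range. Then $S^*S\le T^*T$ if and only if $S=RT$ for a contractive module map $R$. The same criterion applies to $F(S)$ and $F(T)$. Hence $S^*S\le T^*T$ if and only if $F(S)^*F(S)\le F(T)^*F(T)$.

So $\psi$ is well defined and is an order embedding. It is onto because every module map out of $F(H)$ is, up to a unitary, of the form $F(T)$. Additivity follows by applying $F$ to the column $(S,T)$. The rest of (1), and (2), are immediate.

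For (3), take $b=S^*S$ with $S\xi=q_L(\xi,0)$, and use Lemma \ref{lattice}(1). For (4), write $b=T^*T$ and apply (3) to the graph of $T$, noting that
\[
\min_\zeta\big(\|\xi-\zeta\|^2+\|T\zeta\|^2\big)=\ip{b(1+b)^{-1}\xi}{\xi}.\qedhere
\]
\end{proof}

\begin{definition}
We say that $F$ is \emph{form-continuous at $H$} if $\psi_H$ is $w^*$-continuous on $\cP_1(H)$. We say that $F$ is \emph{form-continuous} if this holds for every $H$.
\end{definition}

If $F$ is form-continuous at $H$, then by compactness $\psi_H$ is a homeomorphism of $\cP_1(H)$ onto $\cP_1(F(H))$.

We say that unit vectors $\xi\in H^n$ and $\eta\in F(H)^k$ are \emph{$\varepsilon$-matched} if
\begin{equation}\label{match}
\Big|\sum_{i=1}^n\ip{b\xi_i}{\xi_i}-\sum_{j=1}^k\ip{\psi(b)\eta_j}{\eta_j}\Big|\le\varepsilon\qquad\text{for all }b\in\cP_1(H).
\end{equation}
By Lemma \ref{psi}(2), vectors which are $\varepsilon$-matched for a submodule of $H$ are also $\varepsilon$-matched for $H$.

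\begin{lemma}\label{matching}
Suppose that $F$ is form-continuous at $H$, and let $\varepsilon>0$. Every unit vector of $F(H)$ is $\varepsilon$-matched with a unit vector of some $H^n$. Every unit vector of $H$ is $\varepsilon$-matched with a unit vector of some $F(H)^k$.
\end{lemma}

\begin{proof}
Let $\eta\in F(H)$ be a unit vector. The function $f(b)=\ip{\psi(b)\eta}{\eta}$ is continuous and affine on the compact convex set $\cP_1(H)$. Let $\Sigma$ be the convex set of functions $b\mapsto\sum_{i=1}^n\ip{b\xi_i}{\xi_i}$, where $n\in\mathbb N$ and $\sum_i\|\xi_i\|^2=1$.

Suppose that $f$ is not in the uniform closure of $\Sigma$. By the Hahn--Banach theorem there is a real Radon measure $\lambda$ on $\cP_1(H)$ with $\int f\,d\lambda>\sup_{g\in\Sigma}\int g\,d\lambda$. Write $\lambda=\alpha_1\lambda_1-\alpha_2\lambda_2$, with $\alpha_i\ge0$ and $\lambda_i$ probability measures. Let $b_i\in\cP(H)$ be $\alpha_i$ times the barycenter of $\lambda_i$. The inequality becomes
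\[
\ip{(\psi(b_1)-\psi(b_2))\eta}{\eta}>t,
\]
where $t$ is the largest point of the spectrum of $b_1-b_2$. But $b_1+t^-1\le b_2+t^+1$, where $t^\pm=\max(\pm t,0)$. By Lemma \ref{psi}(1) this gives $\psi(b_1)-\psi(b_2)\le t1$, a contradiction.

The second assertion is proved in the same way, using $\psi^{-1}$.
\end{proof}

\section{The Morita context of a Hilbert equivalence functor}

Let $H\in\Hm M$ and $K=F(H)$. With $L$ running over the submodules of $H^\infty$, define
\begin{align*}
Y_H&=\{y\in B(H,K):(y\otimes1)L\subset\theta(L)\text{ for all }L\},\\
X_H&=\{x\in B(K,H):(x\otimes1)\theta(L)\subset L\text{ for all }L\}.
\end{align*}
Then $Y_H$ is a $w^*$-closed $N$-$M$-bimodule and $X_H$ is a $w^*$-closed $M$-$N$-bimodule. Regarding $H$ as the first summand of $H^\infty$, we see that
\begin{equation}\label{pres}
Y_HL\subset\theta(L),\qquad X_H\theta(L)\subset L\qquad\text{for every submodule }L\subset H.
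\end{equation}

Call $H$ \emph{large} if $M$ acts completely isometrically on $H$ and $N$ acts completely isometrically on $K$. We then regard $M$ and $N$ as $w^*$-closed subalgebras of $B(H)$ and $B(K)$. Large modules exist: if $M$ and $N$ act completely isometrically on $H_1$ and $K_1$, then every module containing $H_1\oplus G(K_1)$ is large.

\begin{lemma}\label{products}
If $H$ is large, then $X_HY_H\subset M$ and $Y_HX_H\subset N$.
\end{lemma}

\begin{proof}
Let $z=xy$ with $x\in X_H$ and $y\in Y_H$. Then $z\otimes1$ leaves every submodule of $H^\infty$ invariant. A normal functional on $B(H)$ has the form $a\mapsto\ip{(a\otimes1)\xi}{\zeta}$. If it annihilates $M$, then $\zeta\perp\overline{M\xi}$, and so it annihilates $z$. Hence $z\in M$. The other inclusion is similar, since every submodule of $K^\infty$ is of the form $\theta(L)$.
\end{proof}

The next lemma produces elements of $X_H$ and $Y_H$ with control of their matrix norms. It needs no continuity assumption.

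\begin{lemma}\label{coupling}
Let $\xi\in H^n$ and $\eta\in K^k$ be $\varepsilon$-matched unit vectors. Then there are contractions $y\in M_{k,n}(Y_H)$ and $x\in M_{n,k}(X_H)$ with
\[
\|y\xi-\eta\|\le2\sqrt\varepsilon,\qquad\|x\eta-\xi\|\le2\sqrt\varepsilon.
\]
\end{lemma}

\begin{proof}
For $\alpha\in H^n\otimes\ell^2=(H^\infty)^n$ and $\beta\in K^k\otimes\ell^2=(K^\infty)^k$, define a functional on $B(H^n,K^k)$ by $\omega_{\alpha,\beta}(y)=\ip{(y\otimes1)\alpha}{\beta}$. Every normal functional of norm at most $s$ has this form with $\|\alpha\|^2,\|\beta\|^2\le s$.

Let $\mathcal Z$ be the set of those $\omega_{\alpha,\beta}$ for which $\alpha\in L^n$ and $\beta\perp\theta(L)^k$ for some submodule $L\subset H^\infty$. Taking direct sums and using a unitary $\ell^2\oplus\ell^2\to\ell^2$, we see from Lemma \ref{lattice} that $\mathcal Z$ is a linear space. Its annihilator is $M_{k,n}(Y_H)$. So, with $\omega(y)=\ip{y\xi}{\eta}$,
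\[
r:=\dist(\omega,\mathcal Z)=\max\{\operatorname{Re}\omega(y):y\in\Ball(M_{k,n}(Y_H))\}.
\]

Let $s>r$. Then we can write
\[
\omega+\omega_{\xi',\eta'}+\omega_{\xi'',\eta''}=0,
\]
where $\|\xi'\|^2,\|\eta'\|^2\le s$, and where $\xi''\in L_0^n$ and $\eta''\perp\theta(L_0)^k$ for a submodule $L_0\subset H^\infty$. Put $E=\mathbb C\oplus\ell^2\oplus\ell^2$, and consider the vectors $\Xi=(\xi,\xi',\xi'')\in H^n\otimes E$ and $\Upsilon=(\eta,\eta',\eta'')\in K^k\otimes E$. We have $\ip{(y\otimes1)\Xi}{\Upsilon}=0$ for every $y\in B(H^n,K^k)$.

Let $D\subset E$ be the closed span of the slices $(h^*\otimes1)\Xi$, for $h\in H^n$. Taking $y$ of rank one shows that all slices of $\Upsilon$ are orthogonal to $D$. Thus the components of our two vectors satisfy $\Xi_i\in H\otimes D$ and $\Upsilon_j\perp K\otimes D$.

Let $p$ denote the projection of a threefold direct sum onto its first two summands, and put
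\[
L_1=(H\otimes D)\cap(H\oplus H^\infty\oplus L_0),\qquad L=\overline{pL_1}\subset H\oplus H^\infty.
\]
Then $(\xi_i,\xi_i')\in L$ for all $i$. By Lemma \ref{lattice},
\[
\theta(L_1)=(K\otimes D)\cap(K\oplus K^\infty\oplus\theta(L_0)),\qquad\theta(L)=\overline{p\,\theta(L_1)}.
\]
A vector in $\theta(L_1)$ is orthogonal to $\Upsilon_j$, and its third component is orthogonal to $\eta_j''$. Hence $(\eta_j,\eta_j')\perp\theta(L)$ for all $j$.

Let $b\in\cP_1(H)$ be the form attached to $L$ by Lemma \ref{psi}(3). Since $L^n$ contains the line through $(\xi,\xi')$,
\[
\sum_i\ip{b\xi_i}{\xi_i}=\dist((\xi,0),L^n)^2\le1-\frac1{1+\|\xi'\|^2}\le\frac s{1+s}.
\]
Since $\theta(L)^k$ is orthogonal to $(\eta,\eta')$,
\[
\sum_j\ip{\psi(b)\eta_j}{\eta_j}=\dist((\eta,0),\theta(L)^k)^2\ge\frac1{1+\|\eta'\|^2}\ge\frac1{1+s}.
\]
Now \eqref{match} gives $1-s\le\varepsilon(1+s)$, so $s\ge1-2\varepsilon$. Therefore $r\ge1-2\varepsilon$. A contraction $y$ at which the maximum $r$ is attained satisfies $\|y\xi-\eta\|^2\le2-2r\le4\varepsilon$.

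The properties of $\theta$ used above also hold for $\theta^{-1}$, and \eqref{match} and Lemma \ref{psi}(3) are symmetric. Exchanging the roles of $H$ and $K$ therefore gives $x$.
\end{proof}

For large $H$, let $\cS_N\subset\Ball(N)$ be the $w^*$-closure of the set of products $yx$, where $y$ is a finite contractive row over $Y_H$ and $x$ is a contractive column over $X_H$. Define $\cS_M\subset\Ball(M)$ in the same way with $X_H$ and $Y_H$ interchanged.

\begin{lemma}\label{join}
There is a projection in $\cS_N$ which fixes every vector that is fixed by some element of $\cS_N$. The same holds for $\cS_M$.
\end{lemma}

\begin{proof}
Suppose that $e_1,\dots,e_k\in\cS_N$, that $[a_i]$ is a contractive row over $N$, and that $[c_i]$ is a contractive column over $N$. Then $\sum_ia_ie_ic_i\in\cS_N$. For $e_i=y_ix_i$ this follows by concatenating the rows $a_iy_i$ and the columns $x_ic_i$, and the general case follows by taking limits. In particular $\cS_N$ is convex and closed under products. By the mean ergodic theorem, it contains the orthogonal projection onto the fixed space of each of its elements.

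Let $p_1,\dots,p_k$ be projections in $\cS_N$, let $h=\sum_ip_i$, and let $\delta>0$. The elements $a_i=(h+\delta)^{-1/2}p_i$ of the von Neumann algebra $N\cap N^*$ form a contractive row. So $h(h+\delta)^{-1}=\sum_ia_ip_ia_i^*$ lies in $\cS_N$. Letting $\delta\to0$ gives $p_1\vee\dots\vee p_k\in\cS_N$. Hence the supremum of all the projections in $\cS_N$ lies in $\cS_N$, and it has the required property.
\end{proof}

\begin{theorem}\label{context}
Suppose that $F$ is form-continuous at each member of a separating set $\mathcal A$ of modules. Let $H$ be a large module containing every member of $\mathcal A$ as a submodule. Then $1_M\in\cS_M$ and $1_N\in\cS_N$, and $(M,N,X_H,Y_H)$ is a weak$^*$ Morita context.
\end{theorem}

\begin{proof}
Let $P_M$ and $P_N$ be the projections given by Lemma \ref{join}. Let $A\in\mathcal A$, and let $\eta\in\theta(A)$ be a unit vector. By Lemmas \ref{matching} and \ref{coupling}, for each $\varepsilon>0$ there are a contractive row $y$ over $Y_H$ and a contractive column $x$ over $X_H$ with $\|yx\eta-\eta\|\le4\sqrt\varepsilon$. A $w^*$-cluster point of these products, as $\varepsilon\to0$, is an element of $\cS_N$ fixing $\eta$. Thus $P_N$ is the identity on $\theta(A)$. In the same way $P_M$ is the identity on $A$. Since $\mathcal A$ is separating, $P_M=1$.

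Put $z=1-P_N$. For $x\in X_H$ and $y\in Y_H$, the element $xzy$ of $M$ annihilates every $A\in\mathcal A$, by \eqref{pres}. So $X_HzY_H=0$. The closed span of $Y_HH$ and the common kernel of the elements of $X_H$ are submodules of $K$. Write them as $\theta(L)$ and $\theta(L')$ respectively, so that $z\theta(L)\subset\theta(L')$. By \eqref{pres} we have $X_HY_HH\subset L$ and $X_HY_HL'=0$. Since $1\in\cS_M$, this forces $L=H$ and $L'=0$. Hence $z=0$.

The last assertion now follows from Lemma \ref{products} and (BK1), the pairings being operator multiplication.
\end{proof}

\begin{proposition}\label{identify}
In the setting of Theorem \ref{context}, the functor $F$ is naturally unitarily isomorphic to $Y_H\sh_M-$.
\end{proposition}

\begin{proof}
Put $X=X_H$ and $Y=Y_H$. Let $A$ be any object of $\Hm M$. Theorem \ref{context} applies to $H\oplus A$ as well. By \eqref{pres}, the elements of $Y_{H\oplus A}$ and $X_{H\oplus A}$ are diagonal operators. Taking first diagonal entries gives $w^*$-continuous, completely contractive bimodule maps $\rho:Y_{H\oplus A}\to Y$ and $\rho:X_{H\oplus A}\to X$. They satisfy $\rho(x)\rho(y)=xy$ in $M$ and $\rho(y)\rho(x)=yx$ in $N$.

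We claim that these maps are surjective complete isometries. Choose contractive rows $y^s$ over $Y_{H\oplus A}$ and contractive columns $x^s$ over $X_{H\oplus A}$ with $f_s=y^sx^s\to1_N$ weak$^*$. If $\rho(y)=0$, then $x^sy=0$, so $y=\lim_sf_sy=0$. Next let $[z_{ij}]\in\Ball(M_k(Y))$. Each $\rho(x^s)z_{ij}$ is a column over $M$, so $[y^s(\rho(x^s)z_{ij})]$ is a contractive matrix over $Y_{H\oplus A}$. Its image under $\rho$ is $[f_sz_{ij}]$. Any $w^*$-cluster point of these matrices is therefore a contractive preimage of $[z_{ij}]$. This proves the claim for $Y$. The proof for $X$ is the same, with $f_s$ acting on the right.

Write $\rho^{-1}(y)=y\oplus y_A$ and $\rho^{-1}(x)=x\oplus x_A$. The maps $y\mapsto y_A\in B(A,F(A))$ and $x\mapsto x_A\in B(F(A),A)$ are completely contractive bimodule maps, and they are $w^*$-continuous by the Krein--Smulian theorem. The operator $x_Ay_A$ is the action of $xy\in M$ on $A$, and $y_Ax_A$ is the action of $yx\in N$ on $F(A)$.

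By injectivity of $\rho$ we have $y_{A\oplus A'}=y_A\oplus y_{A'}$. If $T\in B_M(A,A')$, then by \eqref{pres} this operator maps the graph of $T$ into the graph of $F(T)$. That is, $y_{A'}T=F(T)y_A$. Hence
\[
\tau_A:Y\sh_MA\to F(A),\qquad y\otimes\xi\mapsto y_A\xi,
\]
is a $w^*$-continuous, completely contractive $N$-module map which is natural in $A$.

Now regard $y^s$ and $x^s$ as a row over $Y$ and a column over $X$. Define $w^*$-continuous complete contractions $\sigma_s:F(A)\to Y\sh_MA$ by $\sigma_s(\eta)=\sum_iy_i^s\otimes(x_i^s)_A\eta$. Then $\tau_A\sigma_s(\eta)=f_s\eta$. Also $\sigma_s\tau_A(u)=f_su$, first for elementary tensors and then for all $u$ by continuity. Since $f_su\to u$ weak$^*$, the map $\tau_A$ is a complete isometry. Since $f_s\eta\to\eta$ weakly, its range is dense. So $\tau_A$ is unitary.
\end{proof}

\section{The Main Theorem}

\begin{definition}
Completely contractive functors $F:\Rm M\to\Rm N$ and $G:\Rm N\to\Rm M$ are \emph{operator equivalence functors} if $GF\cong Id$ and $FG\cong Id$ through natural isomorphisms, in these categories, which are complete isometries.
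\end{definition}

This is Definition 4.1 of \cite{K} without the requirement that $F$ and $G$ be $w^*$-continuous on morphism spaces.

\begin{theorem}\label{main}
Let $M$ and $N$ be dual operator algebras.
\begin{enumerate}
\item For a Hilbert equivalence functor $F:\Hm M\to\Hm N$, the following are equivalent:
\begin{enumerate}
\item $F$ is form-continuous;
\item $F$ is form-continuous at each member of some separating set of modules;
\item there is a weak$^*$ Morita context $(M,N,X,Y)$ such that $F$ is naturally unitarily isomorphic to $Y\sh_M-$.
\end{enumerate}
In particular, $M$ and $N$ are weak$^*$ Morita equivalent if and only if there is a form-continuous Hilbert equivalence functor from $\Hm M$ to $\Hm N$.

\item If $F$ and $G$ are operator equivalence functors between $\Rm M$ and $\Rm N$, then there is a weak$^*$ Morita context $(M,N,X,Y)$ such that $F\cong Y\sh_M-$ and $G\cong X\sh_N-$, completely isometrically and $w^*$-homeomorphically. In particular $Y\cong F(M)$ and $X\cong G(N)$, and the functors are automatically $w^*$-continuous on morphism spaces.

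\item There is a continuum of separably acting dual operator algebras, no two of them weak$^*$ Morita equivalent, such that any two are linked by a Hilbert equivalence functor which is a completely isometric $w^*$-homeomorphism on every morphism space.
\end{enumerate}
\end{theorem}

Part (3) is proved in Section 5.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Clearly (a) implies (b). By Theorem \ref{context} and Proposition \ref{identify}, (b) implies (c).

Assume (c). We may suppose that $F=Y\sh_M-$. Let $f_s=y^sx^s\to1_N$ be as in (BK1), where $y^s$ and $x^s$ have length $n=n(s)$. For $H\in\Hm M$ define contractions
\begin{align*}
x^s_H&:F(H)\to H^n,& y\otimes\xi&\mapsto[(x_i^sy)\xi]_i,\\
y^s_H&:H^n\to F(H),& [\xi_i]&\mapsto\textstyle\sum_iy_i^s\otimes\xi_i.
\end{align*}
They are natural in $H$, and $y_H^sx_H^s$ is the action of $f_s$. Let $T\in B_M(H,H')$ be a contraction and let $\eta\in F(H)$. Then
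\[
\|F(T)f_s\eta\|=\|y^s_{H'}(T\otimes I_n)x_H^s\eta\|\le\|(T\otimes I_n)x^s_H\eta\|=\|x^s_{H'}F(T)\eta\|\le\|F(T)\eta\|.
\]
The two outer terms differ by at most $\|\eta-f_s\eta\|$. This tends to $0$, because the $f_s$ are contractions converging weakly to $1$. Hence $b\mapsto\ip{\psi(b)\eta}{\eta}$ is the uniform limit on $\cP_1(H)$ of the $w^*$-continuous functions $b\mapsto\ip{(b\otimes I_n)x_H^s\eta}{x_H^s\eta}$. This proves (a). The final assertion follows using (BK2).
\end{proof}

For part (2) we need three lemmas. In the first two, $F$ and $G$ are operator equivalence functors. They are then completely isometric bijections on morphism spaces.

\begin{lemma}\label{restrict}
The functors $F$ and $G$ restrict to Hilbert equivalence functors.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.4]{B1}, an operator space $V$ is a column Hilbert space if and only if the identity map $C_m(V)\to V\otimes_hC_m$ is completely contractive for all $m$. We have the standard identifications
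\[
C_m(CB(W,V))=CB(W,C_m(V)),\qquad R_m(CB(V,W'))=CB(V\otimes_hC_m,W').
\]
The second holds because $V\otimes_hC_m$ is the operator space projective tensor product \cite[Proposition 1.5.14]{BL}. It follows that $V\in\Rm M$ is a column Hilbert space if and only if
\[
\Big\|\sum_{i=1}^mS_iT_i\Big\|_{cb}\le\big\|[S_1,\dots,S_m]\big\|\,\big\|[T_1,\dots,T_m]^t\big\|
\]
for all $m$ and all morphisms $T_i:W\to V$ and $S_i:V\to W'$ in $\Rm M$. For the `if' direction, take the coordinate maps with $W=C_m(V)$ and $W'=V\otimes_hC_m=V\sh C_m$. The displayed condition is preserved by $F$ and $G$.
\end{proof}

\begin{lemma}\label{lsc}
The restriction of $F$ to $\Hm M$ is form-continuous.
\end{lemma}

\begin{proof}
Let $H\in\Hm M$, and let $w_H:GF(H)\to H$ be the natural unitary. For $\eta\in F(H)$, the morphism $r_\eta:N\to F(H)$, $a\mapsto a\eta$, has $\|r_\eta\|_{cb}=\|\eta\|$. Put $\hat\eta=w_HG(r_\eta):G(N)\to H$. For $T\in B_M(H,H')$, naturality gives $T\hat\eta=w_{H'}G(r_{F(T)\eta})$. Hence $\|F(T)\eta\|=\|T\hat\eta\|_{cb}$. By the formula for the matrix norms of a column Hilbert space, this says that
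\[
\ip{\psi(b)\eta}{\eta}=\sup\sum_{i=1}^n\ip{b\xi_i}{\xi_i}\qquad(b\in\cP(H)).
\]
The supremum is over the tuples $\xi_i=\sum_j\alpha_j\hat\eta(v_{ij})$, where $n\in\mathbb N$, $\alpha\in\Ball(\ell^2_n)$ and $[v_{ij}]\in\Ball(M_n(G(N)))$. These tuples do not depend on $b$. So $b\mapsto\ip{\psi(b)\eta}{\eta}$ is $w^*$-lower semicontinuous.

The map on forms induced by $G$ sends $\psi(b)$ to $w_H^*bw_H$. So the same argument, applied to $G$, shows that $c\mapsto\ip{\psi^{-1}(c)\xi}{\xi}$ is $w^*$-lower semicontinuous for each $\xi\in H$.

Now suppose that $b_t\to b$ in $\cP_1(H)$ and $\psi(b_t)\to c$ in $\cP_1(F(H))$. The first semicontinuity gives $\psi(b)\le c$. The second gives $\psi^{-1}(c)\le b$, that is, $c\le\psi(b)$. Thus $\psi$ has closed graph on $\cP_1(H)$, and by compactness it is continuous there.
\end{proof}

\begin{lemma}\label{recover}
Let $E:\Rm M\to\Rm M$ be an operator equivalence functor whose restriction to $\Hm M$ is naturally unitarily isomorphic to the identity. Then $E\cong Id$ on $\Rm M$, completely isometrically and $w^*$-homeomorphically.
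\end{lemma}

\begin{proof}
Let $w_H:E(H)\to H$ be the given unitaries. Fix $V\in\Rm M$ and put $V'=E(V)$. For each $H\in\Hm M$, the map
\[
\Lambda:CB^\sigma_M(V,H)\to CB^\sigma_M(V',H),\qquad\Lambda(\varphi)=w_HE(\varphi),
\]
is a completely isometric bijection. We have $\Lambda(T\varphi)=T\Lambda(\varphi)$ for every morphism $T$ of $\Hm M$.

Realize $V$ as a $w^*$-closed submodule of $B(D,H_0)$, with $H_0\in\Hm M$. For $d\in D$ put $\varphi_d(v)=vd$. Define $u:V'\to B(D,H_0)$ by $u(v')d=\Lambda(\varphi_d)(v')$. The identification $CB(W,B(D,H_0))=CB(D^c,CB(W,H_0^c))$, used for $W=V$ and for $W=V'$, shows that $u$ is completely contractive. It is a module map. It is $w^*$-continuous on bounded sets, and hence $w^*$-continuous.

We claim that $u(V')\subset V$, and that $\Lambda(\varphi)=\varphi u$ for every $\varphi\in CB_M^\sigma(V,H)$. For a square summable sequence $(d_i)$ in $D$, consider the morphism
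\[
\Phi=(\varphi,\varphi_{d_1},\varphi_{d_2},\dots):V\to H\oplus H_0^\infty.
\]
If $q$ is the quotient map by $\overline{\Phi(V)}$, then $q\Lambda(\Phi)=\Lambda(q\Phi)=0$. So for $v'\in V'$,
\begin{equation}\label{inrange}
\big(\Lambda(\varphi)(v'),u(v')d_1,u(v')d_2,\dots\big)\in\overline{\Phi(V)}.
\end{equation}
The subspace $\Gamma=\{(\varphi(v),v):v\in V\}$ of $H\times B(D,H_0)$ is $w^*$-closed. Every $w^*$-continuous functional on this product has the form $(h,z)\mapsto\ip h{h_0}+\sum_{i\ge1}\ip{zd_i}{h_i}$, with $(d_i)$ and $(h_i)$ square summable. By \eqref{inrange}, such a functional annihilates $(\Lambda(\varphi)(v'),u(v'))$ whenever it annihilates $\Gamma$. So this pair lies in $\Gamma$, which proves the claim.

The same argument for $\Lambda^{-1}$ gives a completely contractive morphism $u':V\to V'$ with $\Lambda^{-1}(\varphi')=\varphi'u'$. Morphisms into Hilbert modules separate points, so $u'$ is the inverse of $u=u_V$. Finally, for morphisms $S:V\to W$ and $\varphi:W\to H$ we have $\varphi Su_V=w_HE(\varphi)E(S)=\varphi u_WE(S)$. Hence $u_V$ is natural in $V$.
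\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemmas \ref{restrict} and \ref{lsc} and part (1), there is a weak$^*$ Morita context $(M,N,X,Y)$ with $F\cong Y\sh_M-$ on $\Hm M$. By (BK2), Lemma \ref{recover} applies to $E=X\sh_NF(-)$. So $F\cong Y\sh_ME(-)\cong Y\sh_M-$ on all of $\Rm M$. Passing to inverses gives $G\cong X\sh_N-$. These tensor functors are $w^*$-continuous on morphism spaces by \cite[Theorem 3.1 and Corollary 3.2]{BKr}.
\end{proof}

Condition (b) is often automatic. The next result covers all finite-dimensional algebras, the algebras $H^\infty(U)$ of domains $U\subset\mathbb C^d$, multiplier algebras of reproducing kernel Hilbert spaces, and separably acting nest and CSL algebras. Nothing is assumed about $N$.

\begin{corollary}\label{automatic}
Suppose that one of the following holds.
\begin{enumerate}
\item The finite-dimensional normal Hilbert $M$-modules are separating.
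\item $M$ is a $w^*$-closed subalgebra of $B(H)$, with $H$ separable, and contains a maximal abelian selfadjoint subalgebra $\mathcal D$ of $B(H)$.
\end{enumerate}
Then every Hilbert equivalence functor $\Hm M\to\Hm N$ is naturally unitarily isomorphic to $Y\sh_M-$ for some weak$^*$ Morita context $(M,N,X,Y)$.
\end{corollary}

\begin{proof}
We check condition (b) of Theorem \ref{main}(1). If $H$ is finite-dimensional, then $\psi_H$ extends to a real linear map on the finite-dimensional space $\cP(H)-\cP(H)$, so it is continuous. This settles case (1).

In case (2), let $b\in\cP(H)$. For a unitary $u\in\mathcal D$, Lemma \ref{cone} gives $u^*bu\le b$ and $ubu^*\le b$. So $b$ commutes with $\mathcal D$, and hence lies in $\mathcal D$.

We claim that a positive $b\in\mathcal D$ lies in $\cP(H)$ if and only if all the spectral projections $e_t=\chi_{[0,t]}(b)$ have $M$-invariant range. Suppose that $b\in\cP(H)$, that $s>t$, and that $m\in M$ has norm one and satisfies $m=(1-e_s)me_t$. For $\xi\in e_tH$ we get
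\[
s\|m\xi\|^2\le\ip{bm\xi}{m\xi}\le\ip{b\xi}{\xi}\le t\|\xi\|^2,
\]
which is impossible. So $(1-e_s)Me_t=0$, and letting $s\downarrow t$ gives invariance. Conversely, if each $e_tH$ is invariant, then each $1-e_t$ is the form of a quotient map, and $b=\int_0^\infty(1-e_t)\,dt\in\cP(H)$.

Identify $\mathcal D$ with $L^\infty$ of a finite measure. By the claim, $\cP_1(H)$ is closed under countable pointwise suprema and infima. Suppose that $b_n\to b$ strongly in $\cP_1(H)$. After passing to a subsequence we have convergence almost everywhere. Then the forms $\inf_{n\ge k}b_n$ increase to $b$, and the forms $\sup_{n\ge k}b_n$ decrease to $b$. The map $\psi$ is an order isomorphism between $w^*$-closed cones, so it preserves these monotone limits. It follows that $\psi(b_n)\to\psi(b)$ weakly along the subsequence.

The strong topology is metrizable on $\cP_1(H)$, so each function $b\mapsto\ip{\psi(b)\eta}{\eta}$ is strongly continuous there. Its sublevel and superlevel sets are convex, bounded and strongly closed, hence $w^*$-closed. Thus $F$ is form-continuous at the faithful module $H$.
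\end{proof}

\section{Equivalences which are not form-continuous}

We now prove Theorem \ref{main}(3). The algebras are copies of $B(H)$, renormed by means of a sequence of independent random variables. Their module categories will not depend on the law of these variables, while the $w^*$-topology on forms will determine it.

Fix $\kappa>1$, and let $\Omega=[1,\kappa]^{\mathbb N}$ with the product topology. Write $t_1,t_2,\dots$ for the coordinate functions, and put $t_0=1$. Let $\nu$ be a Borel probability measure on $[1,\kappa]$ with full support. Then $\mu=\nu^{\mathbb N}$ has full support in $\Omega$. Let $H=L^2(\mu)$, and regard each $t_n$ as a multiplication operator on $H$. For $m\in B(H)$ put
\[
\pi_n(m)=t_n^{1/2}mt_n^{-1/2},\qquad\pi(m)=\bigoplus_{n\ge0}\pi_n(m),\qquad M_\nu=\pi(B(H)).
\]
The algebra $M_\nu$ is similar to $B(H)\otimes1$, through an operator with condition number $\kappa^{1/2}$. So it is a separably acting dual operator algebra, and $\pi$ is a $w^*$-homeomorphism onto it. We regard $M_\nu$-modules as $B(H)$-modules by means of $\pi$.

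Let $H_n$ be the space $H$ with the inner product $\ip{t_nf}{g}$ and the usual action of $B(H)$. It is unitarily equivalent to $(H,\pi_n)$, so it is a normal Hilbert $M_\nu$-module.

Let $E=\bigoplus_{n\ge0}E_n$ be a Hilbert space, with coordinate projections $P_n$. For $t\in\Omega$ put $D(t)=\sum_{n\ge0}t_nP_n$. Then $D$ is strongly continuous on $\Omega$, and $1\le D(t)\le\kappa$. Given closed subspaces $E''\subset E'\subset E$, let $Q=E'\ominus E''$ and define $\beta(t)\in B(Q)$ by
\begin{equation}\label{weight}
\ip{\beta(t)e}{e}=\min_{c\in E''}\ip{D(t)(e+c)}{e+c}\qquad(e\in Q).
\end{equation}
If $[D_{ij}(t)]$ is the compression of $D(t)$ to $Q\oplus E''$, then the minimum is attained at $c=-D_{22}(t)^{-1}D_{21}(t)e$, and $\beta=D_{11}-D_{12}D_{22}^{-1}D_{21}$. So $\beta$ is strongly continuous, and $1\le\beta(t)\le\kappa$.

\begin{definition}
A \emph{weight} is a function $\beta:\Omega\to B(Q)$ of the form \eqref{weight}. We write $H_\nu(\beta)$ for the space $H\otimes Q=L^2(\mu;Q)$, with the action $m\otimes1$ of $B(H)$ and with the norm given by $\|f\|^2=\int\ip{\beta(t)f(t)}{f(t)}\,d\mu(t)$.
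\end{definition}

The class of weights does not depend on $\nu$. Note that $H_\nu(D)=\bigoplus_nH_n\otimes E_n$, and that the submodules of $H_\nu(D)$ are the spaces $H\otimes E'$ with $E'\subset E$ closed. Minimizing pointwise in \eqref{weight} gives a unitary equivalence
\begin{equation}\label{subq}
H_\nu(\beta)\cong(H\otimes E')/(H\otimes E''),
\end{equation}
the quotient being formed in $H_\nu(D)$. So each $H_\nu(\beta)$ is a normal Hilbert $M_\nu$-module.

\begin{lemma}\label{objects}
Every normal Hilbert $M_\nu$-module is unitarily equivalent to $H_\nu(\beta)$ for some weight $\beta$.
\end{lemma}

\begin{proof}
Let $\sigma:M_\nu\to B(L)$ be the representation on a normal Hilbert module $L$. Let $\mathcal B=\prod_{n\ge0}B(H)$, a von Neumann algebra containing $M_\nu$. By Arveson's extension theorem, $\sigma$ has a unital completely positive extension $\Phi:\mathcal B\to B(L)$. We shall replace $\Phi$ by a normal extension.

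For $k\ge1$ write $H=L^2(\nu^k)\otimes H^{(k)}$, where $H^{(k)}$ is the $L^2$-space of the remaining coordinates. Define $V_k:L^2(\nu^k)\to H$ by $V_kf=f\otimes1$, and put $\mathbb E_k(a)=V_k^*aV_k\otimes1$ for $a\in B(H)$. Each $\mathbb E_k$ is unital and completely positive. We have $\ip{\mathbb E_k(a)f}{g}=\ip{af}{g}$ whenever $f$ and $g$ depend only on the first $k$ coordinates. Hence $\mathbb E_k(a)\to a$ weak$^*$. Moreover,
\[
\pi_n\mathbb E_k=\mathbb E_k\pi_n\quad(n\le k),\qquad\pi_n\mathbb E_k=\mathbb E_k\quad(n>k).
\]

For $n\ge1$, let $\Phi_n:B(H)\to B(L)$ be the restriction of $\Phi$ to the $n$th factor of $\mathcal B$. Let $\Theta_k(a)$ be the value of $\Phi$ at the sequence which is $0$ in places $1,\dots,k$ and is $\mathbb E_k(a)$ in all other places, including place $0$. These maps are completely positive contractions, and
\[
\sigma(\pi(\mathbb E_k(m)))=\Theta_k(m)+\sum_{n=1}^k\Phi_n(\mathbb E_k(\pi_n(m))).
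\]
Fix a free ultrafilter on $\mathbb N$. Let $\Psi_0=\lim_k\Theta_k$ and $\Psi_n=\lim_k\Phi_n\mathbb E_k$, for $n\ge1$, be the pointwise $w^*$-limits along it. For $\xi\in L$,
\[
|\ip{\Phi_n(\mathbb E_k(\pi_n(m)))\xi}{\xi}|\le\kappa^{1/2}\|m\|\ip{\Phi_n(1)\xi}{\xi}.
\]
The right side is summable in $n$ and independent of $k$. So we may pass to the limit term by term, and we obtain
\begin{equation}\label{decomp}
\sigma(\pi(m))=\sum_{n\ge0}\Psi_n(\pi_n(m))\qquad(m\in B(H))
\end{equation}
in the weak operator topology. In particular $\sum_n\Psi_n(1)=1$.

Let $\Psi_n'$ be the normal completely positive map on $B(H)$ which agrees with $\Psi_n$ on the compact operators. Then $\Psi_n'(1)\le\Psi_n(1)$, so $\Psi((a_n))=\sum_n\Psi_n'(a_n)$ defines a normal completely positive map on $\mathcal B$. By \eqref{decomp}, $\Psi(\pi(m))=\sigma(\pi(m))$ for compact $m$. Both sides are $w^*$-continuous in $m$, so $\Psi$ extends $\sigma$. In particular $\Psi$ is unital.

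The minimal Stinespring representation of $\Psi$ is normal, so it has the form $(a_n)\mapsto\bigoplus_na_n\otimes1_{E_n}$. Thus $\sigma$ is a compression of the action of $M_\nu$ on $\bigoplus_nH_n\otimes E_n$. By Sarason's lemma \cite{S}, a subspace on which the compression of a unital algebra is multiplicative is the orthogonal difference of two invariant subspaces. So $L$ has the form \eqref{subq}.
\end{proof}

\begin{lemma}\label{morphisms}
For $i=1,2$, let $\beta_i:\Omega\to B(Q_i)$ be weights. The module maps $H_\nu(\beta_1)\to H_\nu(\beta_2)$ are the operators $1\otimes T$ with $T\in B(Q_1,Q_2)$, and
\[
\|1\otimes T\|=\sup_{t\in\Omega}\|\beta_2(t)^{1/2}T\beta_1(t)^{-1/2}\|.
\]
\end{lemma}

\begin{proof}
The weighted norms are equivalent to the usual ones, and the bounded maps commuting with $B(H)\otimes1$ are the maps $1\otimes T$. If $T^*\beta_2(t)T\le c^2\beta_1(t)$ for all $t$, then $\|1\otimes T\|\le c$. Conversely, suppose that $\|1\otimes T\|\le c$, and fix $e\in Q_1$. Testing on the vectors $f\otimes e$ gives $\ip{\beta_2(t)Te}{Te}\le c^2\ip{\beta_1(t)e}{e}$ for almost all $t$. Both sides are continuous and $\mu$ has full support, so this holds for all $t$.
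\end{proof}

\begin{proposition}\label{equivalent}
Let $\nu$ and $\nu'$ be probability measures on $[1,\kappa]$ with full support. There is a Hilbert equivalence functor $\Hm{M_\nu}\to\Hm{M_{\nu'}}$ which is a completely isometric $w^*$-homeomorphism on every morphism space.
\end{proposition}

\begin{proof}
Send $H_\nu(\beta)$ to $H_{\nu'}(\beta)$, and $1\otimes T$ to $1\otimes T$. By Lemma \ref{morphisms} this is isometric and bijective on morphism spaces. On both sides the $w^*$-topology is that of $B(Q_1,Q_2)$. By Lemma \ref{objects} we can extend this functor and its inverse to all objects, by choosing a unitary from each module onto one given by a weight. The result is a Hilbert equivalence functor, and it is completely isometric by Lemma \ref{sums}.
\end{proof}

To rule out a weak$^*$ Morita equivalence we have to consider all equivalence functors, so we need a categorical description of the modules $H_n$. Call a nonzero module \emph{simple} if it has no proper nonzero submodule. Call a module $A$ \emph{maximal} if, whenever $A$ is unitarily equivalent to a quotient of a submodule of a normal Hilbert module $L$, it is unitarily equivalent to an orthogonal direct summand of $L$. By Lemmas \ref{sums} and \ref{lattice}, Hilbert equivalence functors preserve both properties.

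\begin{lemma}\label{maximal}
Up to unitary equivalence, the simple maximal $M_\nu$-modules are exactly the modules $H_n$, $n\ge0$.
\end{lemma}

\begin{proof}
Let $A$ be simple and maximal. By Lemma \ref{objects} and \eqref{subq}, we may regard $A$ as an orthogonal summand of some $H_\nu(D)$. Then $A=H\otimes\mathbb Ce$ for some $e\in E$, and its orthogonal complement is $H\otimes C$ for a closed hyperplane $C\subset E$. Orthogonality and continuity give $D(t)e\perp C$ for all $t\in\Omega$. So all the vectors $D(t)e$ lie on one line, and this line contains $e=D(1,1,\dots)e$. Thus $e$ is an eigenvector of every $D(t)$, and therefore lies in a single $E_n$. Hence $A\cong H_n$.

Conversely, $H_n$ is clearly simple. Suppose that it is a quotient of a submodule of $L$. Write $L$ as in \eqref{subq}. Then $H_n\cong(H\otimes C')/(H\otimes C'')$, where $E''\subset C''\subset C'\subset E'$ and $\dim C'/C''=1$. By Lemma \ref{morphisms}, the scalar weight of this quotient is a constant multiple of $t_n$.

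Fix $t^\circ\in\Omega$ with all coordinates in $(1,\kappa)$. Choose a nonzero $e\in C'$ with $D(t^\circ)e\perp C''$, scaled so that
\[
\min_{c\in C''}\ip{D(t)(e+c)}{e+c}=t_n\qquad(t\in\Omega).
\]
The function $\sum_{k\ge0}t_k\|P_ke\|^2-t_n$ is then nonnegative on $\Omega$ and vanishes at $t^\circ$. Varying one coordinate at a time gives $\|P_ke\|^2=\delta_{kn}$ for $k\ge1$. Evaluating at $t^\circ$ gives the same for $k=0$. So $e\in E_n$, and consequently $e\perp C''$.

The projection $p$ of $E$ onto $\mathbb Ce$ therefore commutes with every $D(t)$ and annihilates $E''$. So $1\otimes p$ induces a contractive module map from $L$ onto $H\otimes\mathbb Ce\cong H_n$. It is a left inverse of the canonical contractive module map $H\otimes\mathbb Ce\to L$. Hence $H_n$ is an orthogonal direct summand of $L$.
\end{proof}

\begin{theorem}\label{distinct}
Let $\nu$ and $\nu'$ be probability measures on $[1,\kappa]$ with full support. If $M_\nu$ and $M_{\nu'}$ are weak$^*$ Morita equivalent, then $\nu=\nu'$.
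\end{theorem}

\begin{proof}
We use primes for the objects built from $\nu'$. By Theorem \ref{main}(1) there is a form-continuous Hilbert equivalence functor $F:\Hm{M_\nu}\to\Hm{M_{\nu'}}$.

By Lemma \ref{morphisms}, the module maps $H_k\to H_n$ are the scalar multiples of the identity map of the underlying space. For $k\ne n$, each nonzero such map $J$ satisfies
\[
\|J\|\,\|J^{-1}\|=\begin{cases}\kappa^{1/2}&\text{if }0\in\{k,n\},\\ \kappa&\text{otherwise.}\end{cases}
\]
In particular, no two of the $H_n$ are unitarily equivalent. By Lemma \ref{maximal} there is a permutation $s$ of $\{0,1,2,\dots\}$ such that $F(H_n)$ is unitarily equivalent to $H'_{s(n)}$, and we identify these modules. The displayed numbers are preserved by $F$, so $s(0)=0$.

For $n\ge1$ let $J_n:H_0\to H_n$ be the identity map. Then $J_n^*J_n=t_n$ and $\|J_n\|=\kappa^{1/2}$. The map $F(J_n)$ is a scalar multiple of $J'_{s(n)}$ with the same norm. Hence $\psi_{H_0}(t_n)=t_{s(n)}$. For $\lambda>0$ put $g_\lambda(r)=\lambda r/(1+\lambda r)$. By Lemma \ref{psi}(4),
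\[
\psi_{H_0}(g_\lambda(t_n))=g_\lambda(t_{s(n)}).
\]

Now let $n\to\infty$. By independence of the coordinates, $g_\lambda(t_n)$ converges weak$^*$ on $L^2(\mu)$ to the scalar $\int g_\lambda\,d\nu$. Likewise $g_\lambda(t_{s(n)})$ converges weak$^*$ on $L^2(\mu')$ to $\int g_\lambda\,d\nu'$. The map $\psi_{H_0}$ is $w^*$-continuous on $\cP_1(H_0)$ and fixes positive scalars. Therefore $\int g_\lambda\,d\nu=\int g_\lambda\,d\nu'$ for all $\lambda>0$. Expanding in powers of $\lambda$, for $\lambda<1/\kappa$, shows that $\nu$ and $\nu'$ have the same moments. Hence $\nu=\nu'$.
\end{proof}

There is a continuum of probability measures on $[1,\kappa]$ with full support. So Proposition \ref{equivalent} and Theorem \ref{distinct} give Theorem \ref{main}(3), and the proof of the main theorem is complete.

\end{document}
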